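\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{Specialthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\sM{{\mathcal M}}
\def\sZ{{\mathcal Z}}
\def\oM{{\overline{M}}}
\def\soM{{\overline{\mathcal M}}}
\def\tS{{\widetilde{S}}}
\def\fp{{\mathfrak p}}
\def\fd{{\mathfrak d}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
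\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Nilpotent Monodromy and Families of Curves]{Five-Step Nilpotent Monodromy and the Extension of Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli map of a family of smooth pointed curves extends over a point of a normal Noetherian scheme, of any characteristic, if and only if the local monodromy on the five-step nilpotent quotient of the pro-$\ell$ fundamental group of a fibre is virtually abelian. The number five is optimal. We find the least number of steps for every $(g,n)$ in characteristic zero, and for unpointed curves in odd characteristic. Over $\C$ we also identify, for each number of steps, the maximal compactification of $M_g$ with the corresponding abelian monodromy extension property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

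Fix a prime $\ell$ and integers $g,n$ with $2g-2+n>0$. All schemes are Noetherian and lie over $\Z[1/\ell]$. Write $\sM_{g,n} \subset \soM_{g,n}$ for the stacks of smooth and of stable pointed curves, and $M_{g,n} \subset \oM_{g,n}$ for their coarse spaces. Let $U$ be a dense open subset of a normal integral scheme $S$. How much must one know about the monodromy of a family $U \rightarrow \sM_{g,n}$ in order to decide whether it extends to a regular map $S \rightarrow \oM_{g,n}$?

When $S$ has dimension one the map always extends, and the finer questions are settled by very small quotients of the fundamental group of a fibre. Stable reduction is detected on $H_1$ \cite{DM}, and Oda showed that good reduction of a proper curve is detected on the three-step nilpotent quotient \cite{Od,AMO}. In higher dimension de Jong and Oort \cite{dJO} treated the case where $S \setminus U$ has normal crossings. For an arbitrary boundary Cautis \cite{Ca} proved:

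\begin{thm}[Cautis]\label{thm:ca}
Let $S$ be a normal complex variety. A morphism $U \rightarrow \sM_{g,n}$ extends to a regular map $S \rightarrow \oM_{g,n}$ near $s \in S$ if and only if its local monodromy at $s$ is a virtually abelian subgroup of the mapping class group.
\end{thm}

He calls the ``if'' part the abelian monodromy extension (AME) property and shows that $\oM_{g,n}$ is the largest compactification which has it. Outside characteristic zero the closest result is that of Stix \cite{St}, who characterizes the families which extend to \emph{smooth} families over a normal excellent base by their monodromy on pro-$\{\ell_1,\ell_2\}$ fundamental groups, for all pairs of large primes. See also \cite{Bog} for extension to curves of compact type. Unlike the criteria in dimension one, those of Cautis and Stix involve an entire surface group.

Two examples show what stands in the way of a smaller criterion. Attach four fixed curves of genus one to $\P^1$ at $0,1,\infty,\lambda$. As $\lambda$ varies, the monodromy of the nearby smooth curves consists of Dehn twists about separating loops, and such twists commute on the four-step nilpotent quotient. In characteristic $p$ there is a second difficulty: a non-isotrivial family of smooth unpointed curves can have trivial monodromy on $H_1$ \cite{MB}.

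Let $\Pi$ be the pro-$\ell$ fundamental group of a geometric fibre with its marked points removed, and let $\Pi=\Pi_1 \supset \Pi_2 \supset \cdots$ be its lower central series. By the \emph{class $c$ monodromy} we mean the monodromy in $\Out(\Pi/\Pi_{c+1})$ (section \ref{s1.1}). Thus class $1$ is the monodromy on $H_1$. Our main result is that class $5$ always suffices.

\begin{Specialthm}\label{A}
Let $U$ be a dense open subset of a normal integral Noetherian scheme $S$ over $\Z[1/\ell]$, let $U \rightarrow \sM_{g,n}$ be a morphism and let $s \in S$. The following are equivalent.
\begin{enumerate}
\item[(i)] The morphism extends to a regular map $S \rightarrow \oM_{g,n}$ near $s$.
\item[(ii)] The local monodromy at $s$ in $\Out(\Pi)$ is virtually abelian.
\item[(iii)] The class $5$ local monodromy at $s$ is virtually abelian.
\end{enumerate}
\end{Specialthm}

The content is that (iii) implies (i). Over $\C$ this replaces the mapping class group in Theorem \ref{thm:ca} by one explicit linear quotient. As a corollary, the family itself extends to a stable family exactly when (iii) holds and the monodromy on $H_1$ is unipotent (Corollary \ref{cor:stable}).

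The number five cannot be lowered. To be precise, put $g^+=g$ if $n=0$ and $g^+=g+1$ if $n>0$, and set
$$c(g,n)=3 \text{ if } g^+ \le 2, \qquad c(g,n)=4 \text{ if } g^+=3, \qquad c(g,n)=5 \text{ if } g^+ \ge 4.$$

\begin{Specialthm}\label{B}
Suppose $(g,n) \ne (0,3),(1,1)$.
\begin{enumerate}
\item If $s$ has residue characteristic zero, then Theorem \ref{A} holds with class $c(g,n)$ in place of class $5$. It fails for every smaller class, already for complex varieties.
\item If $n=0$ and $p \ne \ell$ is an odd prime, then for every $g \ge 2$ Theorem \ref{A} fails with class $4$ in place of class $5$ for varieties over $\overline{\F}_p$.
\end{enumerate}
\end{Specialthm}

Abelian monodromy of smaller class still forces an extension, but to a smaller compactification. For unpointed complex curves we determine it in every class.

\begin{Specialthm}\label{Cthm}
Work over $\C$ and let $g \ge 2$. For each $c \ge 1$ there is a maximal class $c$ AME compactification $\oM_g^{(c)}$ of $\sM_g$. It is the normalization of
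\begin{itemize}
\item the closure of $M_g$ in the Baily-Borel compactification of $A_g$, if $c=1,2$;
\item the closure of $M_g$ in the second Voronoi compactification of $A_g$, if $c=3$;
\item the coarse space of stable separating axis-like curves \cite{Sm,HKS}, if $c=4$;
\item the Deligne-Mumford space $\oM_g$, if $c \ge 5$.
\end{itemize}
\end{Specialthm}

Section \ref{s1} contains the definitions and passes from local monodromy to the curves lying over a point of indeterminacy. Section \ref{s2} shows that nilpotent monodromy restricts to each component of such a curve with no loss of depth. Section \ref{s3} proves Theorem \ref{A}. The number five arises there because $H_1$ of a curve has weights $-1$ and $-2$, so that a commutator has weight at least $-4$. Section \ref{s4} proves Theorems \ref{B} and \ref{Cthm}.

\subsection{Sources of the methods}

The plan of resolving the map and proving that the exceptional families are isotrivial is that of \cite{St} and \cite{Ca}. The use of Deligne's semisimplicity theorem is taken from \cite{Ca}. The blocks of section \ref{s2} are Putman's partitioned surfaces \cite{Pu}, and the filtration $F$ is modelled on one of Church \cite{Ch}. The weight argument is of the kind used by Morgan \cite{Mor} to bound the degrees of relations in fundamental groups. Proving isotriviality through ordinary Prym varieties and Raynaud's theta divisor is an idea of Raynaud and Tamagawa \cite{Ra,Ta}, used for this purpose by Sa\"\i di \cite{Sa2} and Stix \cite{St}. We combine it with a theorem of Boxall \cite{Bo} in order to stay with a single prime $\ell$.

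\section{The Class $c$ AME Property}\label{s1}

In this section we define the class $c$ local monodromy and record what it says about the stable curves which appear when the moduli map is resolved.

\subsection{Local monodromy}\label{s1.1}

Let $R$ be the strict henselization of $S$ at $s$. It is a normal Noetherian domain. Denote by $K$ its fraction field, by $\Gal(K)$ the absolute Galois group, and by $k$ an algebraic closure of the residue field of $R$. The family gives a pointed curve over $K$ and hence a homomorphism $\Gal(K) \rightarrow \Out(\Pi)$. Its image is the \emph{local monodromy at $s$}, and its image in $\Out(\Pi/\Pi_{c+1})$ is the \emph{class $c$ local monodromy at $s$}.

By a \emph{compactification} we mean a normal proper algebraic space $X$ which contains $M_{g,n}$ as a dense open subset. Over $\C$ we call $X$ a \emph{class $c$ AME compactification} if, for all normal varieties $S$ and closed points $s$, a morphism $U \rightarrow \sM_{g,n}$ whose class $c$ local monodromy at $s$ is virtually abelian extends to a regular map $S \rightarrow X$ near $s$. It is \emph{maximal} if the identity of $M_{g,n}$ extends to a morphism from $X$ to every other one.

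\begin{Remark}\label{rem:top}
If $s$ is a closed point of a complex variety, then by the comparison theorem \cite[XVI.4.1]{SGA4} the local monodromy is the closure of the topological local monodromy used in \cite{Ca}. So if the topological monodromy on the discrete $c$-step nilpotent quotient is virtually abelian, then so is the class $c$ monodromy. Our complex examples will be computed topologically. Hence the results over $\C$ also hold with discrete groups in place of pro-$\ell$ groups.
\end{Remark}

We will use the following standard fact several times.

\begin{lem}\label{lem:graph}
Let $S \dashrightarrow X$ be a rational map from a normal integral scheme or algebraic space to a proper algebraic space. If the closure of its graph has finite fibre over $s$, then the map is regular near $s$.
\end{lem}
\begin{proof}
Near $s$ the closure is proper and quasi-finite over $S$, hence finite. It is also birational over $S$, and $S$ is normal.
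\end{proof}

\subsection{The curves over a point of indeterminacy}\label{s1.2}

By a \emph{component} $(Y,E)$ of a stable pointed curve we mean a connected component $Y$ of its normalization, together with the set $E \subset Y$ of marked points and branches of nodes. Let $\Sigma$ be a surface of genus $g$ with $n$ punctures. Remove from $\Sigma$ open annuli around the vanishing cycles and punctured discs around the punctures. What remains is one compact surface $\Sigma_Y$ for each component, with boundary circles indexed by $E$.

We need the standard description of the fundamental group of a degenerating curve as that of a graph of groups (see \cite{Sa1}, \cite{AMO}, \cite[Example 2.5]{Mo}). Consider a stable pointed curve with smooth generic fibre over a complete discrete valuation ring with fraction field $K'$ and residue field $\kappa$. Assume that the components of the special fibre and the branches of its nodes are defined over $\kappa$. Let $(Y,E)$ be a component and let $\Delta$ be the geometric pro-$\ell$ fundamental group of $Y \setminus E$. Restricting admissible covers to $Y$ gives an inclusion $\Delta \subset \Pi$ with two properties.
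\begin{itemize}
\item It can be identified with the pro-$\ell$ completion of $\pi_1(\Sigma_Y) \rightarrow \pi_1(\Sigma)$, so that the boundary loops $\gamma_e$ ($e \in E$) generate inertia groups.
\item Each $\sigma \in \Gal(K')$ is represented by an automorphism of $\Pi$ which preserves $\Delta$, and whose restriction to $\Delta$ represents the image of $\sigma$ in $\Gal(\kappa)$.
\end{itemize}
Call an outer automorphism of $\Delta$ \emph{$c$-trivial} if it is represented by the restriction of an automorphism of $\Pi$ which is inner modulo $\Pi_{c+1}$. All monodromy below is geometric, and so preserves the conjugacy class in $\Delta$ of each $\gamma_e$.

Let $\Gamma \subset S \times \oM_{g,n}$ be the closure of the graph of the moduli map, and let $\Gamma_k$ be its geometric fibre over $s$.

\begin{prop}\label{prop:fibre}
Suppose the class $c$ local monodromy at $s \in S \setminus U$ is virtually abelian, and let $\Gamma_0$ be an irreducible component of $\Gamma_k$. Then there is a family of stable curves over a smooth connected $k$-variety $T$ such that:
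\begin{enumerate}
\item its moduli map sends $T$ dominantly to $\Gamma_0$;
\item it is glued along sections from families of smooth pointed curves $(Y,E)$;
\item for each $(Y,E)$, every element of the commutator subgroup of the image of $\pi_1(T) \rightarrow \Out(\Delta)$ is $c$-trivial.
\end{enumerate}
\end{prop}
\begin{proof}
By flatness, $\Gamma \times_S \Spec R$ is the closure of $\Spec K$. Its closed fibre is homeomorphic to $\Gamma_k$. Its local ring at the generic point of $\Gamma_0$ is a Noetherian local domain with fraction field $K$. Blow up the maximal ideal, localize at a generic point of the exceptional divisor, normalize and localize again. By the Krull-Akizuki theorem we obtain a discrete valuation ring of $K$ which dominates this local ring and whose residue field is finitely generated over that of $R$.

Complete this ring and pass to a finite extension $K'$, with residue field $\kappa$. We can arrange that the curve has a stable model as above and that the class $c$ monodromy of $\Gal(K')$ is abelian. Since $\Gal(K') \rightarrow \Gal(\kappa)$ is surjective, it is surjective on closed commutator subgroups. Therefore the commutator subgroup of $\Gal(\kappa)$ acts on each $\Delta$ by $c$-trivial elements. Finally, spread out the special fibre over a smooth $k$-variety $T$ whose function field is the compositum $\kappa k$.
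\end{proof}

\section{Properties of Nilpotent Monodromy}\label{s2}

\subsection{Lie algebras and leading words}\label{s2.1}

Let $\fp$ be the Lie algebra of the pro-unipotent completion of $\Pi$ over $\Q_\ell$, with lower central series $\fp_i$. By \cite{La} the Lie algebra $\gr \Pi = \bigoplus \Pi_i/\Pi_{i+1}$ is torsion free. It is free on $H=\Pi/\Pi_2$ if $n>0$. If $n=0$ it has the single relation $\omega$, the sum of the brackets of the dual pairs in a symplectic basis. We have $\gr \fp = \gr \Pi \otimes \Q_\ell$, and $\Pi$ embeds in $\exp \fp$ with $\Pi \cap \exp \fp_i = \Pi_i$.

Let $A$ be the enveloping algebra of $\gr \fp$, which is the tensor algebra on $H \otimes \Q_\ell$, taken modulo $\omega$ if $n=0$. Choose an ordered basis of $H$, symplectic if $n=0$, and call its elements letters. Order words first by length and then lexicographically. If $n>0$ call every word \emph{reduced}. If $n=0$ let $b_0$ be the largest letter and $a_0$ its partner, so that $b_0a_0$ is the largest word in $\omega$, and call a word \emph{reduced} if it does not contain $b_0a_0$. As $b_0a_0$ does not overlap itself, the reduced words form a basis of $A$. So every nonzero element has a leading word. If the concatenation of the leading words of $x$ and $y$ is reduced, it is the leading word of $xy$.

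For instance, if a homogeneous element commutes with a letter other than $a_0,b_0$, then its leading word is a power of that letter. There are at least two such letters, so $\gr \fp$ has trivial centre. The same argument over $\F_\ell$ shows that $\gr \Pi \otimes \F_\ell$ has trivial centre.

All of this applies equally to the group $\Delta$ of a smooth hyperbolic pointed curve $(Y,E)$. Denote its Lie algebra by $\fd$. The \emph{weight filtration} of $\fd$ is given by the closed ideals
$$W^1=\fd, \qquad W^2=[\fd,\fd]+\langle \log \gamma_e : e \in E \rangle, \qquad W^m=\sum_{i+j=m}[W^i,W^j] \quad (m \ge 3).$$
Thus $\gr_W^1 \fd = H_1(Y,\Q_\ell)$. If $E \ne \emptyset$ then $\gr_W \fd$ is a free Lie algebra of rank at least two. In all cases it has trivial centre. For $m \ge 1$ let $\Aut^m$ be the group of automorphisms $\psi$ of $\fd$ with $(\psi-1)W^i \subset W^{i+m}$ for all $i$, and let $\Out^m$ be its image in $\Out(\fd)$. A monodromy element which acts trivially on $H_1(Y,\Q_\ell)$ lies in $\Out^1$, since it conjugates each $\gamma_e$.

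\begin{lem}\label{lem:out}
\begin{enumerate}
\item We have $[\Out^i,\Out^j] \subset \Out^{i+j}$, and $\Out^m/\Out^{m+1}$ embeds naturally in the space of degree $m$ derivations of $\gr_W \fd$ modulo inner ones.
\item An outer automorphism of $\Delta$ which lies in every $\Out^m$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion already holds for the groups $\Aut^m$, and taking the leading term of $\psi-1$ embeds $\Aut^m/\Aut^{m+1}$ in the degree $m$ derivations. Since $\gr_W \fd$ has trivial centre, $e^{\ad x}$ lies in $\Aut^m$ if and only if $x \in W^m$. This proves (1).

Suppose an automorphism of $\Delta$ agrees with conjugation by $q_m \in \exp \fd$ modulo $\Aut^m$, for each $m$. By the last remark the $q_m$ converge, so the automorphism is conjugation by some $q \in \exp \fd$. If $q \in \exp \fd_j$, its class $\bar q \in \gr^j \fd$ satisfies $[\bar q, \gr^1 \Delta] \subset \gr^{j+1}\Delta$. As $\gr \Delta \otimes \F_\ell$ has trivial centre, $\bar q$ lies in the lattice $\gr^j \Delta$. Correcting $q$ by an element of $\Delta_j$ and repeating gives $q \in \Delta$.
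\end{proof}

\subsection{Restriction to a component}\label{s2.2}

Let $(Y,E)$ be a component of a stable curve, of genus $h$, and assume for now that $E \ne \emptyset$. Consider the connected components of the closure of $\Sigma \setminus \Sigma_Y$. None of them is a disc. The boundary circles of each compact one form a subset of $E$, which we call a \emph{compact block}. If $n>0$, the remaining elements of $E$ together form one further \emph{block}. Denote the blocks by $E_0,\dots,E_r$, where $E_0$ is the noncompact block if $n>0$. Note that when $n=0$, a point of $E$ is a block by itself exactly when its node is separating.

Choose standard generators of $\pi_1(\Sigma_Y)$, ordered so that
$$\prod_{i=1}^h [\alpha_i,\beta_i] \cdot \zeta_0 \cdots \zeta_r=1, \qquad \text{where } \zeta_j=\prod_{e \in E_j} \gamma_e.$$
Define a second filtration $F$ of $\fd$ in the same way as $W$, but with
$$F^2=[\fd,\fd]+\langle \log \zeta_0,\dots,\log \zeta_r \rangle.$$
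Pick $e_j \in E_j$ for each $j$. Then $\fd$ is the free pronilpotent Lie algebra on the logarithms of
\begin{equation}\label{eq:gens}
\alpha_i, \ \beta_i; \qquad \gamma_e \quad (e \ne e_0,\dots,e_r); \qquad \zeta_1,\dots,\zeta_r.
\end{equation}
Both filtrations are by weighted degree in these generators. The three kinds of generators have degrees $1,1,2$ for $F$ and degrees $1,2,2$ for $W$. If $E=\emptyset$ we put $F=W$.

\begin{prop}\label{prop:res}
Consider a $c$-trivial outer automorphism of $\Delta$ which preserves the conjugacy class of each $\gamma_e$. Its image in $\Out(\fd)$ has a representative $\psi$ such that
$$(\psi-1)F^i \subset F^{i+c} \quad \text{and} \quad (\psi-1)W^i \subset W^{i+c} \quad \text{for all } i.$$
In particular it lies in $\Out^c$.
\end{prop}
\begin{proof}
If $E=\emptyset$ then $\Delta=\Pi$ and this is clear, so suppose $E \ne \emptyset$. We are given an automorphism $\phi$ of $\fp$ which preserves $\fd$ and has the form $\phi=e^{\ad x}\phi'$, where $\phi'$ is the identity modulo $\fp_{c+1}$. Then $(\phi'-1)\fp_i \subset \fp_{i+c}$ for all $i$.

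Suppose $x \in \fp_j$ with $j<c$. For $y \in F^d$ the element $\phi(y)-y$ lies in $\fd$ and is congruent to $[x,y]$ modulo $\fp_{j+d+1}$. Thus the class of $x$ in $\gr^j \fp$ normalizes the subalgebra $\fq$ of Lemma \ref{lem:words} below, and by that lemma it is the class of some $x' \in F^j$. Replacing $\phi$ by $e^{-\ad x'}\phi$ does not change its class in $\Out(\fd)$, and it moves $x$ into $\fp_{j+1}$. So we may assume $x \in \fp_c$. Then $(\phi-1)\fp_i \subset \fp_{i+c}$. Since $\fd \cap \fp_i=F^i$, the restriction $\psi=\phi|_\fd$ has the first property.

It suffices to check the second property on the generators (\ref{eq:gens}). We have $F^i \subset W^i$, so it holds for those whose two degrees agree. Let $y=\log \gamma_e$ be one of the others. As $\psi(y)$ is conjugate to $y$, the element $\psi(y)-y \in F^{c+1}$ lies in the closed ideal generated by $y$. A Lie monomial which involves $y$ has $W$-degree strictly larger than its $F$-degree. Hence $\psi(y)-y \in W^{c+2}$, as required.
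\end{proof}

\begin{lem}\label{lem:words}
The natural map $\gr_F \fd \rightarrow \gr \fp$ is injective, so that $\fd \cap \fp_i=F^i$. Its image $\fq$ is its own normalizer in $\gr \fp$.
\end{lem}
\begin{proof}
Represent the $\zeta_j$ by disjoint simple closed curves. If $E_j$ is compact, then $\zeta_j$ is the boundary of a compact subsurface $\Sigma_j$ of positive genus which contains the circles of $E_j$. So $\zeta_j \in \Pi_2$, and its class in $\gr^2 \fp$ is, up to sign, the symplectic element $\omega_j$ of $H_1(\Sigma_j)$. In particular $F^i \subset \fp_i$ and the map is defined.

The circles of $E_j \setminus \{e_j\}$ together do not disconnect $\Sigma_j$. So we can choose a symplectic basis of $H_1(\Sigma_j)$ whose first half contains their classes. Fix a dual pair $(a_j,b_j)$ in this basis, with $b_j$ in the second half. Take as letters these bases together with the $\alpha_i$ and $\beta_i$. If $n=0$ this is a symplectic basis of $H$. If $n>0$, add the $\gamma_e$ with $e \in E_0 \setminus \{e_0\}$. This gives a basis for the first homology of the union of $\Sigma_Y$ and its compact complementary pieces. That union has no compact complementary piece, so its homology is a direct summand of $H_1(\Sigma)$ and we can complete to a basis. Order the letters so that the $b_j$ are the largest, with $b_0$ largest of all if $n=0$.

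The images in $A$ of the generators (\ref{eq:gens}) have the leading words
$$\alpha_i, \ \beta_i; \qquad \gamma_e; \qquad b_1a_1, \ \dots, \ b_ra_r.$$
Call these the \emph{code words}. They begin with distinct letters, and none contains $b_0$. Hence distinct products of code words are distinct reduced words. It follows that the generators freely generate an associative subalgebra $A' \subset A$, which proves the injectivity. It also follows that the leading word of every nonzero element of $A'$ is a product of code words.

Choose a generator $y$ whose code word $u$ does not begin with any $a_j$. If $r \ge 1$ take $u=b_1a_1$. If $r=0$ there are at least two code words, all of them letters, and we take one different from $a_0$. Suppose that $x \in A$ is homogeneous, that $x \notin A'$ and that $[x,y] \in A'$. Subtracting an element of $A'$, we may assume that the leading word $w$ of $x$ is not a product of code words.

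Both $uw$ and $wu$ are reduced. The word $uw$ is not a product of code words, because its first factor would have to be $u$. Nor is $wu$, because a factor straddling $w$ and $u$ would make $u$ begin with some $a_j$. Finally $uw \ne wu$, since otherwise $w$ would be a power of $u$. So one of these two words is the leading word of $[x,y]$, which contradicts $[x,y] \in A'$. Thus the normalizer of $\fq$ is contained in $A' \cap \gr \fp$, and this equals $\fq$ by the Poincar\'e-Birkhoff-Witt theorem.
\end{proof}

\section{The Moduli Space of Curves}\label{s3}

In this section we prove Theorem \ref{A}.

\subsection{Some Results on Isotriviality}\label{s3.1}

Consider a family of smooth proper curves over a smooth curve over $\C$ or $\overline{\F}_p$. By theorems of Deligne, the identity component of the Zariski closure of its monodromy on $H^1$ is semisimple (\cite[4.2.9]{D1}, \cite[1.3.9 and 3.4.1]{D2}). Therefore:
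\begin{equation}\label{eq:del}
\text{if the monodromy on $H^1$ is virtually abelian, then it is finite.}
\end{equation}

\begin{prop}\label{prop:five}
Let $(Y,E)$ be a family of smooth hyperbolic pointed curves over a smooth connected variety $T$ over an algebraically closed field. If the commutator subgroup of its monodromy group $G \subset \Out(\Delta)$ lies in $\Out^5$, then the family is isotrivial.
\end{prop}
\begin{proof}
Suppose it is not. The hypothesis passes to subgroups of $G$. So we may replace $T$ by a smooth curve $B$ over which the family is not isotrivial and the local system $H_1(Y \setminus E,\F_\ell)$ is constant. Then $G$ is a pro-$\ell$ group.

Spread everything out over a finitely generated $\Z[1/\ell]$-subalgebra of the ground field. We can arrange that $B$ is the complement of a finite \'etale divisor in a smooth proper curve, that the local system is still constant, and that the moduli map is nonconstant on every geometric fibre of $B$. The geometric pro-$\ell$ fundamental group of $B$ is unchanged by specialization \cite[XIII.2]{SGA1}, and hence so is $G$. We may therefore assume that the ground field is $\overline{\F}_p$.

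The group $G$ acts on $H_1(Y,\Q_\ell)$ through an abelian group. By (\ref{eq:del}), after a finite \'etale base change we have $G \subset \Out^1$. Choose a finite field over which the family and a base point of $B$ are defined. Its Frobenius acts compatibly on $\pi_1(B)$ and on the $\Out^m$. Now $\gr_W \fd$ is generated by $H_1(Y,\Q_\ell)$ in degree one and by copies of $\Q_\ell(1)$ in degree two. So $\gr^i_W \fd$ is pure of weight $-i$, and by Lemma \ref{lem:out} the group $\Out^m/\Out^{m+1}$ embeds in a vector space which is pure of weight $-m$.

Suppose that $[G,G] \subset \Out^m$ for some $m \ge 5$. Since $[\Out^1,\Out^m] \subset \Out^{m+1}$, the commutator induces a bilinear, Frobenius equivariant map
$$H_1(B,\Z_\ell) \times H_1(B,\Z_\ell) \rightarrow \Out^m/\Out^{m+1}.$$
The weights of $H_1(B,\Q_\ell)$ are $-1$ and $-2$, so those of its tensor square are at least $-4$. Thus the map is zero and $[G,G] \subset \Out^{m+1}$. By induction and Lemma \ref{lem:out}(2), the group $G$ is abelian. This contradicts Proposition \ref{prop:abelian} below.
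\end{proof}

\begin{prop}\label{prop:abelian}
Let $(Y,E)$ be a family of smooth hyperbolic pointed curves over a smooth connected curve $B$ over $k=\overline{\F}_p$. If its monodromy group $G \subset \Out(\Delta)$ is virtually abelian, then the family is isotrivial.
\end{prop}
\begin{proof}
\emph{Step 1: passing to covers.} Let $\Delta' \subset \Delta$ be an open normal subgroup. After a finite \'etale base change, the corresponding tame cover extends to a Galois cover $Y' \rightarrow Y$ of smooth proper curves over $B$. We claim that $Y'$ again has virtually abelian monodromy. Let $\widetilde{G}$ be the stabilizer of $\Delta'$ in the preimage of $G$ in $\Aut(\Delta)$. The monodromy of $Y'$ is a subquotient of $\widetilde{G}/\Delta'$. This profinite group maps to $G$ with finite kernel, so it has an open subgroup which embeds in $G$. The claim follows.

If $E \ne \emptyset$, choose $\Delta'$ so that every $\gamma_e$ has order at least $4$ in $\Delta/\Delta'$. By Riemann-Hurwitz $Y'$ has genus at least two. If $Y'$ is isotrivial, then after a base change it is constant, and so are the action of the covering group, the quotient $Y$ and the branch locus $E$. So we may assume that $E=\emptyset$ and that the genus $h$ is at least two.

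Suppose the family is not isotrivial. Add a level structure and replace $B$ by the smooth locus of its image in the fine moduli scheme. This enlarges the monodromy only by finite index. Now at a closed point $b \in B$, with fibre $Z$ and canonical bundle $\Omega$, the Kodaira-Spencer class $\xi \in H^1(Z,\Omega^{-1})$ is nonzero. We will show that $\xi=0$.

\emph{Step 2: many Prym varieties are ordinary.} Raynaud's theorem \cite[4.1.1]{Ra} gives a divisor $\Theta \subset \Jac(Z)$ with the following property. If $L \notin \Theta$ is nontrivial and of finite order prime to $p$, then the Frobenius map $H^1(Z,L) \rightarrow H^1(Z,L^p)$ is bijective. By Lemma \ref{lem:boxall} below, the $\ell$-power torsion points of $\Theta$ lie in a finite union of proper algebraic subgroups. Call a nontrivial $\ell$-power torsion point $L$ \emph{good} if it lies outside this union. The good points are Zariski dense in $\Jac(Z)$. If $L$ is good, then no generator of the group $\langle L \rangle$ lies on $\Theta$.

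Let $L$ be good, of order $m$. After a finite \'etale base change, the cyclic cover of $Z$ defined by $L$ extends to $Y' \rightarrow Y$. Let $\sigma$ generate the covering group and let $P \subset \Jac(Y'/B)$ be the image of $1-\sigma^{m/\ell}$. This is a polarized abelian scheme, and it is a direct factor of $\Jac(Y'/B)$ up to an isogeny of degree prime to $p$. The tangent space of $P_b$ is the sum of the $H^1(Z,L^i)$ for $i \in (\Z/m)^\times$. Frobenius is bijective on this sum. So $P_b$ is ordinary, and therefore so is the generic fibre of $P$.

\emph{Step 3: these Prym varieties are constant.} By Step 1 and (\ref{eq:del}), after another finite \'etale base change all $\ell$-power torsion points of $P$ are rational over $k(B)$. By the Lang-N\'eron theorem, $P(k(B))$ is finitely generated modulo the points of the $k(B)/k$-trace $P_0$. The divisible group $P[\ell^\infty]$ therefore comes from $P_0$, so $P_0$ maps to the generic fibre of $P$ by an isogeny. In particular $P_0$ is ordinary. Over an algebraic closure of $k(B)$, every finite subgroup scheme of $P_0$ is then the product of an \'etale and a multiplicative subgroup, and so is defined over $k$. Thus the geometric generic fibre of $P$ is defined over $k$, as is its polarization. Since $P$ carries level structures and $B$ is reduced, $P$ is constant.

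All base changes since the choice of $b$ were \'etale, so they did not affect $\xi$. The Kodaira-Spencer map of $\Jac(Y'/B)$ at $b$ is cup product with the pullback of $\xi$. It vanishes on the factor $P$, so the map
\begin{equation}\label{eq:ks}
\xi: H^0(Z,\Omega \otimes L) \rightarrow H^1(Z,L)
\end{equation}
is zero for every good $L$.

\emph{Step 4: conclusion.} As $L$ runs over $\Jac(Z) \setminus \{0\}$, the maps (\ref{eq:ks}) form a map of vector bundles. By density they vanish for all $L \ne 0$. By Serre duality, $\xi$ annihilates each quadratic differential whose divisor can be written as $D+D'$, with $D$ and $D'$ effective of degree $2h-2$ and $D$ not canonical. Every quadratic differential with two distinct zeros $x,y$ is of this kind. Indeed, split its divisor so that $x \in D$ and $y \in D'$; then $D$ and $D-x+y$ cannot both be canonical. These differentials contain a nonempty open subset of $H^0(Z,\Omega^2)$. So $\xi=0$, a contradiction.
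\end{proof}

\begin{lem}[Boxall \cite{Bo}]\label{lem:boxall}
Let $X$ be an irreducible closed subvariety of an abelian variety $J$ over $\overline{\F}_p$. If $X \cap J[\ell^\infty]$ is dense in $X$, then $X$ is a torsion translate of an abelian subvariety.
\end{lem}
\begin{proof}
We recall the argument. Dividing by the reduced stabilizer of $X$, we may assume that no nonzero point stabilizes $X$, and we must show that $X$ is a point. Choose a field $\F_q$ over which $J$, $X$ and all points of $J[\ell^2]$ are defined. If $\sigma$ is any power of its Frobenius, then $1+\sigma+\dots+\sigma^{\ell-1}$ acts on the Tate module as $\ell$ times a unit. So if $x \in J[\ell^\infty]$ and $\sigma x \ne x$, the order of $\sigma^\ell x-x$ is that of $\sigma x-x$ divided by $\ell$. Hence every $x \in J[\ell^\infty] \setminus J(\F_q)$ has a conjugate $x+t$ with $t$ of order $\ell$. Thus $X \cap J[\ell^\infty]$ lies in the union of the finite set $J(\F_q)$ and the finitely many proper closed subsets $X \cap (X-t)$. By density $X$ is a point.
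\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{s3.2}

It is clear that (ii) implies (iii).

Assume (iii). To prove (i) we may suppose $s \notin U$. Let $\Gamma_0$ be an irreducible component of $\Gamma_k$, and take the family over $T$ given by Proposition \ref{prop:fibre} with $c=5$. By Proposition \ref{prop:res}, the commutator subgroup of the monodromy of each component $(Y,E)$ lies in $\Out^5$. By Proposition \ref{prop:five} each component is isotrivial. So the stable family is isotrivial and $\Gamma_0$ is a point. Lemma \ref{lem:graph} now gives (i).

Assume (i). Let $C_0$ be the stable curve over $k$ corresponding to $s$, and let $D$ be the spectrum of the strict henselization at $C_0$ of the stack $\soM_{g,n}$ over $\Z[1/\ell]$. Over the strict henselization of $\oM_{g,n}$, the stack is $[D/\Aut(C_0)]$. So $\Spec K$ maps to this quotient, and there is a homomorphism
$$\theta: \Gal(K) \rightarrow \Aut(C_0)$$
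such that over the fixed field $K_\theta$ of $\ker \theta$ the curve is pulled back from the locus $D^\circ \subset D$ of smooth curves. Now $D$ is regular and strictly local, and $D \setminus D^\circ$ is a normal crossing divisor whose generic points have characteristic zero. By Abhyankar's lemma \cite[XIII.5.3]{SGA1} the group $\pi_1(D^\circ)$ is abelian. So $\ker \theta$ has abelian image in $\Out(\Pi)$, which gives (ii). \qed

\subsection{Extending to a Family of Stable Curves}

\begin{cor}\label{cor:stable}
In the situation of Theorem \ref{A}, the family over $U$ extends to a family of stable pointed curves near $s$ if and only if the class $5$ local monodromy at $s$ is virtually abelian and acts unipotently on $H \otimes \Q_\ell$.
\end{cor}
\begin{proof}
Keep the notation of section \ref{s3.2}. If the family extends then $\Spec R$ maps to $D$. The local monodromy then factors through the abelian group $\pi_1(D^\circ)$, which acts unipotently by the Picard-Lefschetz formula.

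Conversely, Theorem \ref{A} gives (i), so $\theta$ is defined. Since $D$ is finite over its quotient, the equivariant map $\Spec K_\theta \rightarrow D$ extends to the normalization of $R$ in $K_\theta$. This gives a stable model, on whose geometric special fibre $C_0$ the group $\Gal(K)$ acts through $\theta$. The specialization map embeds $H^1(C_0,\Q_\ell)$ equivariantly in $H^1$ of the geometric generic fibre. So each $\theta(\sigma)$ acts on $H^1(C_0,\Q_\ell)$ unipotently and with finite order, hence trivially. It therefore acts trivially on the semi-abelian variety $\Pic^0(C_0)$.

Such an automorphism is the identity. For $n=0$ this is \cite[Theorem 1.13]{DM}, and for $(g,n)=(0,3),(1,1)$ it is clear. The other cases follow because forgetting a point is injective on automorphisms and does not change $\Pic^0$. So $\theta$ is trivial and there is a stable model over $R$, hence over an \'etale neighbourhood of $s$. Stable models over a normal base are unique up to unique isomorphism, since the diagonal of $\soM_{g,n}$ is finite. So the model descends to a Zariski neighbourhood.
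\end{proof}

\section{Monodromy of Smaller Class}\label{s4}

In this section we prove Theorems \ref{B} and \ref{Cthm}.

\subsection{What the Smaller Classes Detect}

\begin{prop}\label{prop:small}
In the situation of Proposition \ref{prop:fibre}, suppose $k$ has characteristic zero. Let $(Y,E)$ be a component, of genus $h$, of the family over $T$.
\begin{enumerate}
\item The unpointed family $Y$ is isotrivial.
\item If $c \ge 3$ and $h \ge 1$, then $(Y,E)$ is isotrivial.
\item If $c \ge 3$ and $h=0$, then any four points of $E$ which meet at most $c-1$ blocks have constant cross-ratio.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $T$ is a curve and that $k=\C$, and work with topological monodromy. Proposition \ref{prop:res} applies to every commutator. Recall that a nonconstant map of smooth curves has image of finite index on fundamental groups.

(1) The monodromy on $H_1(Y)$ is abelian, hence finite by (\ref{eq:del}). So the variation of Hodge structure is isotrivial, and Torelli's theorem applies.

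(2) After a base change $Y$ is constant. If $h=1$ we take one point of $E$ as the origin. Suppose some $e \in E$ moves. Forgetting points maps $W^i$ onto $W^i$, so we may assume that $E=\{e\}$ if $h \ge 2$ and that $E=\{0,e\}$ if $h=1$. Put $\pi=\pi_1(Y)$ in the first case and $\pi=\pi_1(Y \setminus \{0\})$ in the second. The monodromy consists of the point-pushing maps along a finite index subgroup of $\pi$.

All point-pushing maps lie in $\Out^1$, so their commutators define a bilinear map from $\pi \times \pi$ to the torsion free group $\Out^2/\Out^3$. It vanishes on a finite index subgroup because $c \ge 3$, so it vanishes identically. We show that this is false.

If $h \ge 2$, take $\lambda_1,\lambda_2 \in \pi$ whose bracket in $\gr^2 \pi$ is nonzero. Represent their pushes by automorphisms of $\Delta$ which fix $\gamma_e$ and induce conjugation by $\lambda_1^{\pm1}$ and $\lambda_2^{\pm1}$ on the closed surface. Their commutator gives a degree two derivation of the free Lie algebra $\gr_W \fd$ which kills the class of $\gamma_e$. On $\gr \pi \otimes \Q_\ell$ it induces $\pm\ad[\lambda_1,\lambda_2]$, which is nonzero. If the derivation were $\ad x$, then $x$ would commute with the class of $\gamma_e$ and so be a multiple of it. The induced derivation would then be zero. So it is not inner.

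If $h=1$, the push along the commutator of two standard generators is, up to inversion, the Dehn twist about a curve enclosing both punctures. It fixes $\alpha_1,\beta_1$ and conjugates $\gamma_e$ by $[\alpha_1,\beta_1]^{\pm1}$. Here $\gr_W \fd$ is free on the classes of $\alpha_1,\beta_1,\gamma_e$. The resulting derivation kills the first two and not the third, so again it is not inner.

(3) Forget all points except the given four, and suppose these meet $t$ blocks. The image of $F$ is the filtration defined in the same way from the induced partition of the four points. For the lower central series, $\gr \fd$ is now the free Lie algebra on the space $V$ spanned by the classes $v_1,\dots,v_4$ of the four loops, where $\sum v_i=0$. The filtration induced by $F$ gives degree two to the $(t-1)$-dimensional span of the block sums, and degree one to the rest of $V$.

Suppose the cross-ratio is not constant. Then the monodromy has finite index in $\pi_1(\sM_{0,4})$, which is freely generated by the Dehn twists about $\gamma_1\gamma_2$ and $\gamma_2\gamma_3$. Up to sign, the leading derivation of the first is $v_1 \mapsto [v_2,v_1]$, $v_2 \mapsto [v_1,v_2]$, $v_3,v_4 \mapsto 0$, and similarly for the second. The bracket of these two derivations is $v_i \mapsto [w_i,v_i]$, where
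$$(w_1,w_2,w_3,w_4)=([v_2,v_3],\ [v_3,v_1],\ [v_1,v_2],\ 0).$$
So some commutator in the monodromy has a representative $\psi_0$ whose leading derivation is $v_i \mapsto [dw_i,v_i]$ with $d \ne 0$.

By Proposition \ref{prop:res} there is an $x$ such that $e^{\ad x}\psi_0-1$ raises $F$ by at least $c$. The same then holds for its leading derivation. If $x$ had a nonzero class $v \in V$, that derivation would be $\ad v$, which raises $F$ by at most two. So $x \in [\fd,\fd]$, and the leading derivation is $v_i \mapsto [\bar x+dw_i,v_i]$, where $\bar x \in \gr^2 \fd$ is the class of $x$. In a free Lie algebra only proportional elements commute. Hence for nonzero $w \in \gr^2 \fd$ the $F$-degree of $[w,v_i]$ is the sum of the degrees of $w$ and $v_i$. Thus each $\bar x+dw_i$ lies in $F^c$. Taking differences, $w_1,w_2,w_3 \in F^c$, and these span $\gr^2 \fd=\Lambda^2V$. But $\Lambda^2 V$ contains an element of $F$-degree exactly $\max(2,t)$, and this is less than $c$.
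\end{proof}

\subsection{What the Smaller Classes Miss}

First we show that any complete curve in moduli occurs over a point of indeterminacy. The construction is a variant of Jouanolou's trick.

\begin{lem}\label{lem:cone}
Work over an algebraically closed field. Let $\sZ \subset \soM_{g,n}$ be an integral closed substack which meets $\sM_{g,n}$, and let $B \rightarrow \sZ$ be a non-isotrivial family over a smooth projective curve. After replacing $B$ by a finite cover, there exist a proper birational morphism $\tS \rightarrow S$ of normal varieties, a closed point $s \in S$ whose reduced fibre is $B$, and a dominant morphism $\tS \rightarrow \sZ$ which extends $B \rightarrow \sZ$. In particular $S \dashrightarrow \oM_{g,n}$ is not regular at $s$.
\end{lem}
\begin{proof}
Take a finite surjection $Z_0 \rightarrow \sZ$ from a normal projective variety \cite[16.6]{LMB}. After a finite cover $B$ lifts to $Z_0$, and it embeds as a graph in $Z=Z_0 \times B$. Choose an embedding $Z \subset \P^N$ with coordinates $x_j$, and forms $f_1,\dots,f_m$ of some degree $d$ which cut out $B$. In the total space of $\O_Z(-1)^{\oplus m(N+1)}$, with fibre coordinates $u_{ij}$, define $\tS$ by the equations
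$$f_i=\sum_j u_{ij}x_j^{d+1} \qquad (1 \le i \le m).$$
This is an affine space bundle over $Z$, so it is normal and irreducible. It meets the zero section exactly in $B$. The natural proper map from the total space to affine space contracts the zero section and is an embedding elsewhere. Let $S$ be the normalization of the image of $\tS$.
\end{proof}

By an \emph{F-curve} we mean a family over $\oM_{0,4}$ obtained by glueing a varying four-pointed rational curve $(Y,E)$ and some fixed three-pointed rational curves according to a fixed graph. Its \emph{blocks} are the blocks of $E$.

\begin{prop}\label{prop:F}
Work over $\C$, and apply Lemma \ref{lem:cone} to an F-curve with $t$ blocks and to $\sZ=\soM_{g,n}$. If $t \ge 2$, the class $t$ local monodromy at $s$ is abelian. If $g=0$, the class $2$ local monodromy at $s$ is abelian.
\end{prop}
\begin{proof}
Let $J^i$ be the group of mapping classes which act by inner automorphisms on the $i$-step nilpotent quotient of $\pi_1(\Sigma)$. These subgroups are normal and $[J^i,J^j] \subset J^{i+j}$. If $g=0$ then every pure mapping class lies in $J^1$, which proves the last claim.

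Each node made by the glueing defines a section over all of $B$, with its two branches distinguished. So it determines an oriented vanishing cycle on every smooth fibre over a small neighbourhood of $B$ in $\tS$, and the local monodromy fixes these oriented cycles. They cut $\Sigma$ into pairs of pants and the four-holed sphere $\Sigma_Y$. Their stabilizer is therefore generated by the Dehn twists about them, which are central in it, and by two more twists $\tau_x,\tau_y$. Here $x,y \subset \Sigma_Y$ are any two simple closed curves with geometric intersection number two, and they can be chosen to split $E$ into pairs in any two different ways. It is enough to show that $[\tau_x,\tau_y] \in J^t$. We use two observations.
\begin{enumerate}
\item[(a)] Suppose $x$ splits $E$ into two unions of blocks. One side consists of compact blocks, so $x$ bounds a compact subsurface. Then $\tau_x$ conjugates the group of that subsurface by a product of commutators and fixes the group of the other side. Hence $\tau_x \in J^2$.
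\item[(b)] Suppose $x$ encloses $\{e,e'\}$, where $\{e\}$ is a block. Then $\gamma_e$ is null-homologous, so $x$ is homologous to the circle $e'$. Hence $\tau_x\tau_{e'}^{-1} \in J^1$, and $\tau_{e'}$ is central.
\end{enumerate}
If the block sizes are $(1,1,1,1)$, both curves satisfy (a). If they are $(2,1,1)$, take $x$ as in (a) and $y$ as in (b). If they are $(3,1)$, both curves satisfy (b). If they are $(2,2)$, take $x$ as in (a) and use that $J^2$ is normal. The commutator lies in $J^4$, $J^3$, $J^2$ and $J^2$ respectively.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\subsubsection{Part I: Characteristic zero}

Let $c=c(g,n)$. If $c=5$ the criterion is Theorem \ref{A}. Otherwise $c \ge 3$ and $g^+ \le c-1$. The subsurfaces $\Sigma_j$ attached to the compact blocks of a component are disjoint and have positive genus, so a component has at most $g^+$ blocks. By Proposition \ref{prop:small} every component of the family in Proposition \ref{prop:fibre} is isotrivial, and we conclude as in section \ref{s3.2}.

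For sharpness we need class $c-1$ to fail. If $g=0$, apply Proposition \ref{prop:F} to any F-curve. If $g \ge 1$, apply it to an F-curve with $c-1=\min(4,g^+)$ blocks. We build one by attaching to the points of $E$ either \emph{tails}, which are unmarked curves of positive genus, or \emph{legs}, which are marked points or marked curves of genus zero.
\begin{itemize}
\item If $g^+ \ge 4$, attach three tails. To the fourth point attach a tail if $n=0$ and a leg if $n>0$.
\item If $g^+=3$, glue two points together and attach one tail. To the fourth point attach a tail if $n=0$ and a leg if $n>0$.
\item If $g^+=2$, glue two points together. Glue the other two together if $n=0$, and attach two legs if $n \ge 2$.
\end{itemize}

\subsubsection{Part II: Odd characteristic}

Moret-Bailly \cite{MB} constructed a non-isotrivial stable curve of genus two over $\P^1_{\overline{\F}_p}$ whose Jacobian is the quotient of a constant abelian surface by a subgroup scheme of order $p$. Its fibres are of compact type and its $\ell$-adic Tate module is constant. After a finite base change $B \rightarrow \P^1$, one of the six smooth fixed points of the hyperelliptic involution becomes a section. If $g>2$, glue this section to a ramification point of a fixed smooth double cover of $\P^1$ of genus $g-2$. The fibres are admissible double covers, so $B$ maps to the closure of the hyperelliptic locus in $\soM_g$. Apply Lemma \ref{lem:cone} to an irreducible component $\sZ$ of this closure which contains the image of $B$. The moduli map is not regular at $s$, and we claim that the class $4$ local monodromy is abelian.

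Being of compact type is an open condition, so the Jacobian over $\tS \times_S \Spec R$ is an abelian scheme. This base is proper over the henselian ring $R$, so its fundamental group is a quotient of $\pi_1(B)$. Hence the local monodromy acts trivially on $H$, and the class $2$ monodromy lies in
$$\ker \big(\Out(\Pi/\Pi_3) \rightarrow \Aut(H) \big)=\Hom(H,\gr^2\Pi)/\ad H.$$
This group is torsion free, because $\gr \Pi \otimes \F_\ell$ has trivial centre. The hyperelliptic involution of the generic fibre acts on it by $-1$ and commutes with the monodromy. So the class $2$ monodromy is trivial. Two automorphisms which are the identity modulo $\Pi_3$ commute modulo $\Pi_5$, and the claim follows. \qed

\subsection{Proof of Theorem \ref{Cthm}}

We work over $\C$ with $n=0$. The \emph{pieces} of a stable curve $C$ are the connected components of its normalization at the separating nodes. A piece of genus zero is a smooth rational component all of whose nodes are separating. Consider the following invariants.
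\begin{itemize}
\item $I_1(C)=I_2(C)$ is the collection of unpointed components $Y$ of positive genus.
\item $I_3(C)$ is the collection of stabilizations of the unpointed pieces of positive genus. (In genus one the stabilization is a smooth or nodal cubic.)
\item $I_4(C)$ is the collection of pieces of positive genus, each marked by the branches of the separating nodes.
\end{itemize}
Let $\oM_g^{(c)}$ be the normal space named in the theorem. For $c \le 4$, all we need to know about it is that there is a birational morphism $\rho_c: \oM_g \rightarrow \oM_g^{(c)}$ such that
\begin{equation}\label{eq:fin}
\rho_c(C) \text{ and } I_c(C) \text{ determine each other up to finitely many possibilities.}
\end{equation}
For $c \le 2$ this follows from Torelli's theorem, since the map to the Baily-Borel compactification sends $C$ to the Jacobian of its normalization \cite{Na}. For $c=3$ the morphism is the extended Torelli map of Mumford and Namikawa (see \cite{Al}), and (\ref{eq:fin}) follows from \cite[Theorem 2.1.7]{CV}.

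For $c=4$, assigning to $C$ the union of its pieces of genus zero is an extremal assignment in the sense of Smyth. It therefore defines a proper moduli stack \cite[Theorem 1.9]{Sm}, which is the one studied by Han, Kass and Satriano \cite{HKS}. The limit in this stack of any smoothing of $C$ is obtained by collapsing each connected component of that union to a point which looks like a union of coordinate axes. This limit depends only on $C$, so $\rho_4$ is regular by Lemma \ref{lem:graph}, and (\ref{eq:fin}) is clear.

\subsubsection{Part I: Proof that $\oM_g^{(c)}$ has the class $c$ AME property}

For $c \ge 5$ this is Theorem \ref{A}. For $c \le 4$, by (\ref{eq:fin}) and Lemma \ref{lem:graph} it suffices to show that $I_c$ is constant on each family given by Proposition \ref{prop:fibre}. If $c \le 2$ this is Proposition \ref{prop:small}(1). If $c=3,4$ the components of positive genus are isotrivial by Proposition \ref{prop:small}(2). It remains to treat the rational components, using Proposition \ref{prop:small}(3).

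Let $c=4$. A rational component of a piece of positive genus has two points in the same block. Any four points which include these two meet at most three blocks, and so have constant cross-ratio. Thus the component is isotrivial and $I_4$ is constant.

Let $c=3$. We must show that the points lying in blocks of size at least two form a constant configuration. If some block contains three points, their cross-ratio with any fourth point is constant and we are done. Otherwise these blocks are pairs, and any two pairs have constant cross-ratio. We may assume that there are at least three pairs, and put two of them at $\{0,\infty\}$ and $\{1,\lambda\}$ with $\lambda$ constant. Any other pair is then $\{x,\nu x\}$ with $\nu$ constant, and
$$\frac{(x-1)(\nu x-\lambda)}{(x-\lambda)(\nu x-1)}$$
is constant on $T$. Since $\lambda,\nu \ne 0,1$, this is a nonconstant function of $x$. So $x$ is constant, and hence $I_3$ is constant.

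\subsubsection{Part II: Proof that $\oM_g^{(c)}$ is maximal}

Let $X$ be a class $c$ AME compactification. Take a finite cover $Z_0 \rightarrow \soM_g$ by a normal variety. Its local monodromy is everywhere virtually abelian, so $Z_0 \dashrightarrow X$ is regular. By Lemma \ref{lem:graph} we get a morphism $\mu: \oM_g \rightarrow X$. (This is the argument of \cite{Ca}.) This settles the case $c \ge 5$. A class $1$ AME compactification is also a class $2$ AME compactification, so we may assume $2 \le c \le 4$.

By Proposition \ref{prop:F}, $\mu$ contracts every F-curve with at least $c$ blocks. Indeed $S \dashrightarrow X$ is then regular at $s$, so $\mu$ is constant on the fibre $B$ over $s$.

By a \emph{slide} of a stable curve we mean moving one branch of one node to another non-special point of the same component. We claim that $\mu$ is unchanged by
\begin{enumerate}
\item[(a)] slides on pieces of genus zero, if $c \le 4$;
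\item[(b)] slides of separating nodes, if $c \le 3$;
\item[(c)] slides of nonseparating nodes, if $c=2$.
\end{enumerate}
A slide on a rational piece with three special points does not change the curve. Neither does a slide on a side of genus one of a separating node. Every other slide takes place in a fibre of one of the forgetful maps
\begin{align*}
\text{(a)} \quad & \oM_{0,m} \times \textstyle\prod_{i=1}^m \soM_{g_i,1} \rightarrow \oM_{0,m-1} \times \prod_{i=1}^m \soM_{g_i,1} && (m \ge 4,\ g_i \ge 1), \\
\text{(b)} \quad & \soM_{h,1} \times \soM_{g-h,1} \rightarrow \soM_h \times \soM_{g-h,1} && (2 \le h \le g-1), \\
\text{(c)} \quad & \soM_{g-1,2} \rightarrow \soM_{g-1,1},
\end{align*}
whose sources map to $\oM_g$ by glueing. These are flat proper families of connected curves over irreducible bases. By Lemma \ref{lem:rigid} below, applied over a finite cover of the base by a variety, it suffices to find one fibre of each on which $\mu$ is constant.

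Choose a point of the base at which all components are rational with three special points, and all nodes are separating except for the nodes of nodal cubics. The fibre over this point is a connected union of F-curves. In case (a) each has four blocks. In case (b) there are three blocks when the branch moves on a nodal cubic, and four otherwise. In case (c) there are two blocks when it moves on a nodal cubic, and three otherwise. So each of these F-curves is contracted, which proves the claim.

The stable curves with a given value of $I_c$ fall into finitely many classes under the permitted slides. Indeed, $I_c$ fixes the curve up to finitely many choices, apart from the positions of the branches which we are allowed to slide, and these can be moved one at a time. By (\ref{eq:fin}), $\mu$ takes finitely many values on each fibre of $\rho_c$. The closure of the graph of $\oM_g^{(c)} \dashrightarrow X$ is the image of $(\rho_c,\mu)$, so this map is regular by Lemma \ref{lem:graph}. \qed

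\begin{lem}\label{lem:rigid}
Let $N \rightarrow T$ be a flat proper morphism with connected fibres over a variety $T$, and let $\mu$ be a morphism from $N$ to a separated algebraic space $X$. If $\mu$ is constant on one fibre, then it is constant on every fibre.
\end{lem}
\begin{proof}
This is the usual rigidity lemma. The locus in $T$ over which $\mu$ is constant is the locus over which the image of $N$ in $T \times X$ has zero-dimensional fibres, so it is open. Its complement is the image of the open set $\{\mu(x) \ne \mu(y)\}$ under the flat map $N \times_T N \rightarrow T$, so it is also closed.
\end{proof}

\section{Some final remarks}

\subsection{What about the derived series?}

The third derived subgroup of $\Pi$ lies in $\Pi_8$. So Theorem \ref{A} shows that the three-step solvable quotient of $\Pi$ also detects extension. For $g \ge 4$ and $n=0$ the metabelian quotient does not. To see this take an F-curve with four blocks. Then $\Pi$ is generated by the groups of the four subsurfaces $\Sigma_j$. Each of the twists $\tau_x,\tau_y$ in Proposition \ref{prop:F} conjugates two of these groups by a product of two of the $\zeta_j$, and fixes the other two. In the metabelian quotient the $\zeta_j$ commute with each other and are fixed by both twists. Hence the twists commute there.

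\subsection{What remains in characteristic $p$?}

Theorem \ref{A} holds in every characteristic. However, we have not determined the least class in characteristic two, nor for pointed curves in positive characteristic. Also, Theorem \ref{B}(2) shows that Theorem \ref{Cthm} cannot hold as stated in odd characteristic, because a class $4$ AME compactification of $\sM_2$ would have to contract Moret-Bailly's curve, which meets the interior.

\begin{prob}
Find the least class for which Theorem \ref{A} holds, for each $(g,n)$ and each positive characteristic.
\end{prob}

\begin{thebibliography}{SGA4}

\bibitem[Al]{Al} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. RIMS \textbf{40} (2004), 1241--1265.

\bibitem[AMO]{AMO} M. Asada, M. Matsumoto and T. Oda, \emph{Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve}, J. Pure Appl. Algebra \textbf{103} (1995), 235--283.

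\bibitem[Bog]{Bog} M. Boggi, \emph{Monodromy of stable curves of compact type: rigidity and extension}, arXiv:math/0604272.

\bibitem[Box]{Bo} J. Boxall, \emph{Autour d'un probl\`eme de Coleman}, C. R. Acad. Sci. Paris S\'er. I \textbf{315} (1992), 1063--1066.

\bibitem[CV]{CV} L. Caporaso and F. Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. \textbf{13} (2011), 1289--1329.

\bibitem[Ca]{Ca} S. Cautis, \emph{The abelian monodromy extension property for families of curves}, Math. Ann. \textbf{344} (2009), 717--747; arXiv:0709.3320.

\bibitem[Ch]{Ch} T. Church, \emph{Orbits of curves under the Johnson kernel}, Amer. J. Math. \textbf{136} (2014), 943--994.

\bibitem[D1]{D1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[D2]{D2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

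\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[HKS]{HKS} C. Han, J. L. Kass and M. Satriano, \emph{Extending the Torelli map to alternative compactifications of the moduli space of curves}, arXiv:2405.05199.

\bibitem[JO]{dJO} A. J. de Jong and F. Oort, \emph{On extending families of curves}, J. Algebraic Geom. \textbf{6} (1997), 545--562.

\bibitem[La]{La} J. Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra \textbf{14} (1970), 16--23.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Moc]{Mo} S. Mochizuki, \emph{A combinatorial version of the Grothendieck conjecture}, Tohoku Math. J. \textbf{59} (2007), 455--479.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\P^1$}, Ast\'erisque \textbf{86} (1981), 109--140.

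\bibitem[Mor]{Mor} J. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem[Na]{Na} Y. Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. \textbf{52} (1973), 197--259.

\bibitem[Od]{Od} T. Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve, II}, J. Number Theory \textbf{53} (1995), 342--355.

\bibitem[Pu]{Pu} A. Putman, \emph{Cutting and pasting in the Torelli group}, Geom. Topol. \textbf{11} (2007), 829--865.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Sa1]{Sa1} M. Sa\"\i di, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. \textbf{107} (1997), 319--338.

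\bibitem[Sa2]{Sa2} M. Sa\"\i di, \emph{On complete families of curves with a given fundamental group in positive characteristic}, arXiv:math/0305120.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Sm]{Sm} D. Smyth, \emph{Towards a classification of modular compactifications of $\sM_{g,n}$}, Invent. Math. \textbf{192} (2013), 459--503.

\bibitem[St]{St} J. Stix, \emph{A monodromy criterion for extending curves}, Int. Math. Res. Not. (2005), no. 29, 1787--1802.

\bibitem[Ta]{Ta} A. Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. \textbf{13} (2004), 675--724.

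\end{thebibliography}

\end{document}
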